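\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bec}{\natural}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\Ac}{{\mathsf{Ac}}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
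\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Contractible presentations and inclusion functors]
{Contractible presentations \\ and fully faithful inclusion functors \\
for exact DG-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give a short proof of Positselski's theorem that a self-resolving
subcategory in an exact DG-pair induces fully faithful functors on
the absolute derived and contraderived categories, and of its dual for
coderived categories.
 No hypotheses are added.
 The totalization of a short exact sequence is the quotient of one
contractible object by another, and this observation replaces
the computations with nonclosed morphisms in the earlier proofs.
 We also obtain short proofs of the finite resolution dimension theorem
and the finite homological dimension theorem for exact DG-pairs.
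\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 A derived category of the second kind is obtained from a homotopy
category by annihilating the totalizations of short exact sequences,
together with the objects they generate.
 Exact DG-categories, proposed in~\cite{Pkoszul} and developed
in~\cite{Pedg}, allow one to do this at once for complexes, curved
DG-modules, and matrix factorizations.

 The theorem which gives the paper~\cite{Pedg} its title
is~\cite[Theorem~7.9]{Pedg}.
 It concerns an inclusion of exact DG-categories $\bF\subset\bE$ which is
\emph{self-resolving} on the underlying graded objects; this is
essentially Keller's condition from~\cite[Section~12]{Kel}.
 The theorem says that the functors $\sD^\abs(\bF)\rarrow\sD^\abs(\bE)$
and (given exact products) $\sD^\ctr(\bF)\rarrow\sD^\ctr(\bE)$ are
fully faithful.
 Its proof descends from~\cite[Proposition~1.5]{EP}; a version for
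complexes is~\cite[Proposition~A.2.1]{Pcosh}.
 Our purpose is to give a simpler proof in the same generality
(Theorem~\ref{main-theorem}).

 Standard arguments with Verdier quotients reduce the question to
one statement.
 If $T$ is the totalization of a short exact sequence in $\bE$, then
a closed morphism $F\rarrow T$ with $F\in\bF$ should factor, up to
homotopy, through the totalization of a short exact sequence in~$\bF$.
 In~\cite{EP} and~\cite{Pedg} the morphism is written as a triple of
nonclosed morphisms.
 One then needs a criterion for such a triple to be a coboundary,
a description of the complex of morphisms from a freely generated
object, and a check that liftability of the third component survives
an adjunction~\cite[Lemmas~7.6--7.8]{Pedg}.
 In the abstract setting one must also extend the forgetful functor to
nonclosed morphisms and prove that the extension is fully
faithful~\cite[Proposition~3.5 and Lemma~3.9]{Pedg}.

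 None of this is needed.
 There is a short exact sequence of closed morphisms
$$
 0\rarrow C_1\rarrow C_0\rarrow T\rarrow0
$$
in which \emph{both $C_0$ and $C_1$ are contractible}
(Lemma~\ref{presentation-lemma}).
 Choose an admissible epimorphism $P\rarrow F$ in $\bF$, with kernel $R$,
such that $P\rarrow T$ lifts to~$C_0$.
 The morphism $\cone(R\to P)\rarrow T$ passes through the contractible
object $\cone(C_1\to C_0)$.
 Hence $F\rarrow T$ factors up to homotopy through $\Tot(R\to P\to F)$.

 Two companion theorems of~\cite{Pedg} can be simplified as well.
 The finite resolution dimension theorem~\cite[Theorem~6.6]{Pedg} is
proved there by an induction involving a dozen lemmas, and its proof
closes by doubting that the coderived case can be derived from
the full-and-faithfulness theorem.
 We give such a derivation in Section~\ref{resolving-secn}.
 In Section~\ref{homol-dim-secn} we prove the finite homological
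dimension theorem~\cite[Proposition~8.8 and Theorem~8.9]{Pedg}, with
the same bound.
 The point is that, in homological dimension~$\le n$, the absolutely
acyclic objects are exactly those of projective dimension~$\le n$ in
the exact category of closed morphisms.

 We keep two ingredients of the earlier proofs: the reduction by Verdier
quotients, and the device of covering an object by a freely generated
one~\cite[proof of Theorem~3.6]{Pkoszul}.
 The closest precedent we know for Lemma~\ref{presentation-lemma} is
a result of Positselski and
\v S\v tov\'\i\v cek~\cite[Proposition~8.12]{PS}, which builds all
absolutely acyclic objects from contractible ones by extensions and
direct summands.
 In a related direction, absolute derived categories of factorizations
are described as quotients of bounded derived categories by
Efimov~\cite[Appendix~A]{Ef} and by Lehmann and
Sibilla~\cite[Section~4]{LS}.

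 We use the definitions of~\cite{Pedg}, but none of its results.
 Section~\ref{prelim-secn} recalls these definitions and proves the two
elementary facts about them that we need.
 The proof of the main theorem occupies Section~\ref{main-secn} and does
not depend on the later sections.

\section{Exact DG-Categories} \label{prelim-secn}

\subsection{DG-categories}
 Complexes of morphisms may be graded by the integers or by any grading
group allowed in~\cite[Section~1.1]{Pedg}; the arguments are the same.
 All our DG-categories have finite direct sums, shifts, and cones in
the strict sense (not just up to homotopy), and all DG-subcategories are
full and closed under these operations.
 We write $\sZ^0(\bE)$ for the category of closed morphisms of
degree~$0$ in $\bE$, and $\sH^0(\bE)$ for the triangulated homotopy
category.
 An object is \emph{contractible} if it vanishes in $\sH^0(\bE)$.

 The \emph{totalization} is an additive functor from finite complexes
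in $\sZ^0(\bE)$ to $\sZ^0(\bE)$.
 We normalize it by $\Tot(X_0)=X_0$ and
$$
 \Tot(X_n\to\dotsb\to X_0)=
 \cone\bigl(\Tot(X_n\to\dotsb\to X_1)\to X_0\bigr).
$$
 A sequence $0\to A\to B\to C\to0$ in $\sZ^0(\bE)$ is \emph{graded
split} if it is split exact in the category of all morphisms of
degree~$0$, closed or not.
 The basic example is
\begin{equation} \label{cone-sequence}
 0\rarrow B\rarrow\cone(A\to B)\rarrow A[1]\rarrow0.
\end{equation}
 In particular, for $\Xi A=\cone(\id_{A[-1]})$ we have a natural graded
split sequence
\begin{equation} \label{Xi-sequence}
 0\rarrow A[-1]\rarrow\Xi A\overset\pi\rarrow A\rarrow0.
\end{equation}
 Explicitly, $\Xi A$ comes with morphisms $\iota',\iota\colon A\to\Xi A$
of degrees $0$, $1$ and $\pi,\pi'\colon\Xi A\to A$ of degrees $0$, $-1$,
such that
$$
 \pi\iota'=\pi'\iota=\id,\quad \pi\iota=0,\quad \pi'\iota'=0,\quad
 \iota'\pi+\iota\pi'=\id,\quad d\iota'=\iota,\quad d\pi'=\pi.
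$$

\subsection{Underlying graded objects}
 The category $\sZ^0(\bE^\bec)$ consists of pairs $(X,\sigma)$, where
$\sigma$ is an endomorphism of degree~$-1$ of an object $X\in\bE$ with
$d\sigma=\id$ and $\sigma^2=0$.
 Its morphisms are the morphisms of $\sZ^0(\bE)$ commuting
with~$\sigma$.
 Define functors $\Phi\colon\sZ^0(\bE)\rarrow\sZ^0(\bE^\bec)$ and
$\Psi\colon\sZ^0(\bE^\bec)\rarrow\sZ^0(\bE)$ by
$$
 \Phi A=(\Xi A,\iota'\pi'),\qquad \Psi(X,\sigma)=X,
$$
so that $\Psi\Phi=\Xi$.
 The functor $\Psi$ is called $\Psi^+$ in~\cite{Pedg}.
 For orientation: when $\bE$ consists of the modules over a curved
DG-ring, $\sZ^0(\bE^\bec)$ is equivalent to the category of graded
modules, $\Phi$ forgets the differential, and $\Psi$ adjoins one freely.

\begin{lem} \label{adjunction-lemma}
 The map $g\mapsto\pi g$ is a bijection from the morphisms
$(X,\sigma)\rarrow\Phi A$ in $\sZ^0(\bE^\bec)$ to the morphisms
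$X\rarrow A$ in $\sZ^0(\bE)$.
 Thus $\Psi$ is left adjoint to~$\Phi$.
\end{lem}

\begin{proof}
 (Cf.~\cite[Lemma~3.4]{Pedg}.)
 Write a morphism $X\rarrow\Xi A$ of degree~$0$ as $g=\iota'f+\iota u$.
 The equation $\iota'\pi'g=g\sigma$ is equivalent to $u=f\sigma$.
 In this case $dg=\iota'(df)-\iota(df)\sigma$, which vanishes exactly
when $df=0$.
\end{proof}

\subsection{Exact DG-categories and exact DG-pairs}
 An \emph{exact DG-category} is a DG-category $\bE$ with shift-invariant
exact structures on $\sZ^0(\bE)$ and $\sZ^0(\bE^\bec)$ for which $\Phi$
and $\Psi$ preserve and reflect short exact sequences.
 For complexes, curved DG-modules, and factorizations the next lemma is
evident, since exactness is tested degree by degree.

\begin{lem} \label{exactness-lemma}
 Let $\bE$ be an exact DG-category. \par
\textup{(a)} Graded split sequences are exact in $\sZ^0(\bE)$. \par
\textup{(b)} The functor $\Tot$ takes termwise exact short sequences of
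finite complexes to short exact sequences in $\sZ^0(\bE)$.
\end{lem}

\begin{proof}
 Part~(a): let $(X,\sigma)\in\sZ^0(\bE^\bec)$.
 As $X$ is contractible, $\Hom^\bu_\bE(X,{-})$ takes a graded split
sequence to a short exact sequence of acyclic complexes, which stays
exact on the cocycles of degree~$0$.
 By Lemma~\ref{adjunction-lemma}, the image of our sequence under $\Phi$
is therefore made exact by every functor $\Hom((X,\sigma),{-})$.
 So this image is split exact, and $\Phi$ reflects exactness.

 Part~(b) follows by induction on the length from the exactness
of~\eqref{cone-sequence} and the $3\times3$
lemma~\cite[Corollary~3.6]{Bueh}.
 The latter says that, in a commutative $3\times3$ diagram with short
exact columns and outer rows, the middle row is short exact provided that
its two morphisms compose to zero.
\end{proof}

 A full additive subcategory of an exact category \emph{inherits an exact
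structure} if the short exact sequences with all three terms in it form
an exact structure.
 An \emph{exact DG-pair} $(\bE,\sK)$ is an exact DG-category $\bE$ with
a shift-invariant full subcategory $\sK\subset\sZ^0(\bE^\bec)$ which
inherits an exact structure and contains the image of~$\Phi$.
 One may always take $\sK=\sZ^0(\bE^\bec)$.

 An \emph{exact DG-subpair} $(\bF,\sL)\subset(\bE,\sK)$ is given by
a DG-subcategory $\bF\subset\bE$ and a shift-invariant full subcategory
$\sL\subset\sK$ such that $\Phi(\bF)\subset\sL$ and
$\Psi(\sL)\subset\bF$, and such that $\sZ^0(\bF)$, $\sZ^0(\bF^\bec)$,
and $\sL$ inherit exact structures.
 It is \emph{strict} if $\sL$ is closed under isomorphisms in $\sK$ and
every $A\in\bE$ with $\Phi A\in\sL$ lies in~$\bF$.

\begin{rem} \label{duality-remark}
 Besides Lemma~\ref{exactness-lemma}, Sections~\ref{main-secn}
and~\ref{resolving-secn} use only the exact functors $\Phi$ and $\Psi$
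between $\sZ^0(\bE)$ and $\sK$, their restrictions to the subpair, and
the natural sequence~\eqref{Xi-sequence} with middle term $\Psi\Phi A$.
 The opposite categories carry the same data, with $\Psi[1]$ in place
of~$\Psi$, because~\eqref{Xi-sequence} shifts to
$0\to A\to(\Psi\Phi A)[1]\to A[1]\to0$.
 So every argument in those sections can be dualized.
\end{rem}

\subsection{Derived categories of the second kind}
 Full subcategories of triangulated categories are tacitly closed under
isomorphisms.
 Let $\Ac^0(\bE)\subset\sH^0(\bE)$ be the (shift-invariant) class of
totalizations of short exact sequences in $\sZ^0(\bE)$, and let
$\Ac^\abs(\bE)$ be the thick subcategory it generates.

 One says that $\bE$ \emph{has exact products} if products exist in
the DG-category $\bE$ (hence in $\sZ^0(\bE)$ and $\sH^0(\bE)$) and
preserve short exact sequences.
 Then $\Ac^\ctr(\bE)$ denotes the smallest triangulated subcategory
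which contains $\Ac^0(\bE)$ and is closed under products.
 \emph{Exact coproducts} and $\Ac^\co(\bE)$ are defined dually.
 Both subcategories are thick by the Eilenberg swindle: if $A$ is
a direct summand of $B$ and $S$ is the (co)product of countably many
copies of $B$, then $A\oplus S\simeq S$.
 The \emph{absolute derived}, \emph{coderived}, and \emph{contraderived}
categories are the Verdier quotients
$$
 \sD^\star(\bE)=\sH^0(\bE)/\Ac^\star(\bE),\qquad
 \star=\abs,\ \co,\ \ctr.
$$

\section{Full-and-Faithfulness Theorem} \label{main-secn}

\subsection{Self-resolving subcategories}
 Let $\sL$ be a full subcategory inheriting an exact structure from
an exact category~$\sK$.
 It is \emph{self-resolving} if two conditions hold:
\begin{itemize}
\item an admissible epimorphism of $\sK$ between objects of $\sL$ has
its kernel in~$\sL$;
\item for each admissible epimorphism $K\rarrow L$ with $L\in\sL$, there
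is a morphism $L'\rarrow K$ with $L'\in\sL$ whose composition
$L'\rarrow L$ is an admissible epimorphism.
\end{itemize}
 \emph{Self-coresolving} subcategories are defined dually.

\begin{lem} \label{lifting-lemma}
 Let $(\bF,\sL)\subset(\bE,\sK)$ be an exact DG-subpair with $\sL$
self-resolving in~$\sK$.
 Let $C\rarrow T$ be an admissible epimorphism and $F\rarrow T$
a morphism in $\sZ^0(\bE)$, with $F\in\bF$.
 Then there is an admissible epimorphism $P\rarrow F$ in $\sZ^0(\bF)$
such that the composition $P\rarrow F\rarrow T$ lifts to $C$
in $\sZ^0(\bE)$.
\end{lem}

\begin{proof}
 Let $p\colon E\rarrow F$ be the pullback of $C\rarrow T$.
 Then $\Phi(p)$ is an admissible epimorphism in $\sK$ onto
$\Phi F\in\sL$.
 Choose $l\colon L\rarrow\Phi E$ such that $\Phi(p)l$ is an admissible
epimorphism in $\sL$, and put $P=\Psi L$.
 Both $\Xi(p)\Psi(l)\colon P\rarrow\Xi F$ and
$\pi\colon\Xi F\rarrow F$ are admissible epimorphisms in $\sZ^0(\bF)$,
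the latter by Lemma~\ref{exactness-lemma}(a).
 Their composition equals $p\pi\Psi(l)$ by naturality of~$\pi$, so it
factors through~$p$.
\end{proof}

\subsection{Approachability}
 Let $\sY\subset\sS$ be full triangulated subcategories of
a triangulated category~$\sT$.
 Following~\cite{PSch,Pedg}, call $X\in\sT$ \emph{approachable} if every
morphism $S\rarrow X$ with $S\in\sS$ factors through an object of~$\sY$.
 The next lemma is a standard part of Verdier's calculus of
fractions (cf.~\cite[Section~7.2]{Pedg}).

\begin{lem} \label{approachability-lemma}
\textup{(a)} The approachable objects form a thick subcategory of~$\sT$.
 If $\sT$ has products and $\sY$ is closed under them, then so is this
subcategory. \par
\textup{(b)} If a full triangulated subcategory $\sX\supset\sY$ consists
of approachable objects, then the functor $\sS/\sY\rarrow\sT/\sX$ is
fully faithful.
\end{lem}

\begin{proof}
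 Let $\Sigma$ be the class of morphisms in $\sS$ with cone in~$\sY$; it
is closed under composition.
 A morphism $f\colon S\rarrow X$ factors through $\sY$ if and only if
$fs=0$ for some $s\in\Sigma$.

 In part~(a), shifts, summands, and products are clear from
the definition.
 Let $X'\to X\to X''\to X'[1]$ be a distinguished triangle with $X'$ and
$X''$ approachable, and let $f\colon S\rarrow X$.
 Choose $s\in\Sigma$ annihilating the composition $S\rarrow X''$.
 Then $fs$ lifts to $X'$, and some $s'\in\Sigma$ annihilates the lift.
 Thus $fss'=0$.

 In part~(b), let $t\colon A\rarrow S$ have cone $X\in\sX$, with
$S\in\sS$.
 Some $s\in\Sigma$ annihilates $S\rarrow X$, and so factors through~$t$.
 Hence any fraction with denominator~$t$ can be rewritten with
denominator~$s$, and $ft=0$ implies $fs=0$.
 This proves fullness and faithfulness, respectively.
\end{proof}

\subsection{Full-and-faithfulness theorem}
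 Our main result is the following statement,
which is~\cite[Theorem~7.9]{Pedg}.

\begin{thm} \label{main-theorem}
 Let $(\bF,\sL)$ be an exact DG-subpair of an exact DG-pair
$(\bE,\sK)$. \par
\textup{(a)} If $\sL$ is self-resolving in $\sK$, then the inclusion
$\bF\subset\bE$ induces a fully faithful functor
$$
 \sD^\abs(\bF)\rarrow\sD^\abs(\bE).
$$
 If, in addition, $\bE$ has exact products and $\bF$ is closed under
products, then $\sD^\ctr(\bF)\rarrow\sD^\ctr(\bE)$ is fully faithful,
too. \par
\textup{(b)} If $\sL$ is self-coresolving in $\sK$, then
$\sD^\abs(\bF)\rarrow\sD^\abs(\bE)$ is fully faithful.
 If, in addition, $\bE$ has exact coproducts and $\bF$ is closed under
coproducts, then $\sD^\co(\bF)\rarrow\sD^\co(\bE)$ is fully faithful,
too.
\end{thm}

 The key to the proof is the following presentation.

\begin{lem} \label{presentation-lemma}
 Let $T$ be the totalization of a short exact sequence in $\sZ^0(\bE)$.
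 Then there is a short exact sequence
$0\rarrow C_1\rarrow C_0\rarrow T\rarrow0$ in $\sZ^0(\bE)$ with $C_0$
and $C_1$ contractible.
\end{lem}

\begin{proof}
 Place the given sequence in the bottom row of the commutative diagram
$$
 \xymatrix@C=3.5em@R=2.6em{
  0 \ar[r] \ar[d] & U \ar[r]^{1} \ar[d]^{\binom{-1}{j}}
  & U \ar[d]^j \\
  U \ar[r]^-{\binom{1}{0}} \ar[d]_{1}
  & U\oplus V \ar[r]^-{(0,\,1)} \ar[d]^{(j,\,1)} & V \ar[d]^k \\
  U \ar[r]^j & V \ar[r]^k & W
 }
$$
 The first two columns are split exact, and the third is the given
sequence.
 By Lemma~\ref{exactness-lemma}(b), the totalizations $C_1$, $C_0$, $T$
of the rows form a short exact sequence.
 The objects $C_1\simeq\cone(\id_U)$ and
$C_0\simeq\cone(\id_U)[1]\oplus\cone(\id_V)$ are contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
 By Remark~\ref{duality-remark}, it is enough to treat part~(a).
 Let $T$ be as in Lemma~\ref{presentation-lemma}, and let
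$f\colon F\rarrow T$ be a morphism in $\sZ^0(\bE)$ with $F\in\bF$.
 Lemma~\ref{lifting-lemma}, applied to $C_0\rarrow T$, gives
a commutative diagram in $\sZ^0(\bE)$
$$
 \xymatrix{
  0 \ar[r] & R \ar[r] \ar[d] & P \ar[r] \ar[d]
  & F \ar[r] \ar[d]^f & 0 \\
  0 \ar[r] & C_1 \ar[r] & C_0 \ar[r] & T \ar[r] & 0
 }
$$
whose upper row is exact in $\sZ^0(\bF)$.
 The composition $\cone(R\to P)\rarrow F\rarrow T$ passes through
the contractible object $\cone(C_1\to C_0)$, so it vanishes in
$\sH^0(\bE)$.
 Therefore $f$ factors in $\sH^0(\bE)$ through the cone of
$\cone(R\to P)\rarrow F$, which is
$\Tot(R\to P\to F)\in\Ac^0(\bF)$.

 Now let $\star=\abs$ or $\ctr$, and take $\sT=\sH^0(\bE)$, \
$\sS=\sH^0(\bF)$, and $\sY=\Ac^\star(\bF)$.
 We have just seen that the objects of $\Ac^0(\bE)$ are approachable.
 By Lemma~\ref{approachability-lemma}(a), so are all objects of
$\sX=\Ac^\star(\bE)$, and Lemma~\ref{approachability-lemma}(b) gives
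the theorem.
\end{proof}

\section{Triangulated Equivalences for Resolving Subcategories}
\label{resolving-secn}

\subsection{Resolutions}
 A full subcategory $\sL\subset\sK$ is \emph{resolving} if it is closed
under extensions and kernels of admissible epimorphisms, and every object
of $\sK$ receives an admissible epimorphism from an object of~$\sL$.
 Such a subcategory is self-resolving.
 The dual notion is that of a \emph{coresolving} subcategory.

 Let $(\bF,\sL)\subset(\bE,\sK)$ be an exact DG-subpair with $\sL$
resolving, and let $X\in\bE$.
 An admissible epimorphism $L\rarrow\Phi X$ with $L\in\sL$ yields
an admissible epimorphism $\Psi L\rarrow\Xi X\rarrow X$.
 By iteration we get short exact sequences
\begin{equation} \label{resolution}
 0\rarrow R_{i+1}\rarrow P_i\rarrow R_i\rarrow0,\qquad
 R_0=X,\quad P_i\in\bF,\quad i\ge0.
\end{equation}
 We call the spliced complex $P_\bu$ an \emph{$\bF$-resolution} of~$X$.
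 In general, a complex is \emph{exact} if it is spliced from short exact
sequences.

 Put $\Ac^0(\bE)^{*1}=\Ac^0(\bE)$.
 For $n>1$, let $\Ac^0(\bE)^{*n}$ consist of the middle terms of
distinguished triangles $A\to X\to B\to A[1]$ with
$A\in\Ac^0(\bE)^{*(n-1)}$ and $B\in\Ac^0(\bE)$.
 The next lemma is well known (cf.~\cite[Lemma~8.10]{Pedg}).

\begin{lem} \label{finite-complex-lemma}
 For $n\ge1$, the totalization of an exact complex
$0\to Y_{n+1}\to\dotsb\to Y_0\to0$ in $\sZ^0(\bE)$ lies in
$\Ac^0(\bE)^{*n}\subset\Ac^\abs(\bE)$.
\end{lem}

\begin{proof}
 Let $n>1$ and $R=\ker(Y_1\to Y_0)$.
 The cone of the natural morphism
$\Tot(Y_\bu)\rarrow\Tot(R\to Y_1\to Y_0)$ is homotopy equivalent to
$\Tot(Y_{n+1}\to\dotsb\to Y_2\to R)[2]$.
 Use induction on~$n$.
\end{proof}

\subsection{Infinite resolutions}
 For completeness we record~\cite[Theorem~7.11]{Pedg}, which is deduced
from Theorem~\ref{main-theorem} by the same telescope argument as there.
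 A \emph{twist} of an object $X$ is an object obtained by adding to its
differential an endomorphism~$a$ of degree~$1$ with $da+a^2=0$.
 Given twists and products, an infinite complex $Y_\bu$ has a product
totalization $\Tot^\sqcap(Y_\bu)$, namely the twist of $\prod_iY_i[i]$
by the differential of~$Y_\bu$.

\begin{cor}
 Let $(\bF,\sL)\subset(\bE,\sK)$ be an exact DG-subpair such that $\bE$
has twists and $\bF$ is closed under them. \par
\textup{(a)} If $\sL$ is resolving, $\bE$ has exact products, and $\bF$
is closed under products, then $\sD^\ctr(\bF)\rarrow\sD^\ctr(\bE)$ is
an equivalence. \par
\textup{(b)} If $\sL$ is coresolving, $\bE$ has exact coproducts, and
$\bF$ is closed under coproducts, then $\sD^\co(\bF)\rarrow\sD^\co(\bE)$
is an equivalence.
\end{cor}

\begin{proof}
 By duality we consider~(a), where only essential surjectivity remains.
 For an $\bF$-resolution $P_\bu$ of $X$ we have
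$\Tot^\sqcap(P_\bu)\in\bF$.
 The cone of $\Tot^\sqcap(P_\bu)\rarrow X$ is $\Tot^\sqcap(Y_\bu)$,
where $Y_\bu=(P_\bu\to X)$.
 The finite exact complexes
$Y^n_\bu=(R_n\to P_{n-1}\to\dotsb\to P_0\to X)$ form a tower which
stabilizes to $Y_\bu$ in each degree.
 So the telescope sequence
$$
 0\rarrow Y_\bu\rarrow\prod\nolimits_nY^n_\bu\rarrow
 \prod\nolimits_nY^n_\bu\rarrow0
$$
is termwise split exact, and its product totalization is graded split.
 The last two terms of the latter lie in $\Ac^\ctr(\bE)$ by
Lemma~\ref{finite-complex-lemma}, hence so does the first.
\end{proof}

\subsection{Finite resolution dimension theorem}
 An object $K\in\sK$ has \emph{resolution dimension~$\le n$} if there is
an exact complex $0\to L_n\to\dotsb\to L_0\to K\to0$ with $L_i\in\sL$.
 We use a classical fact about a resolving subcategory $\sL$ of
a weakly idempotent-complete exact category~$\sK$.
 If $K$ has resolution dimension~$\le n$ and
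$0\to D\to L'_{n-1}\to\dotsb\to L'_0\to K\to0$ is exact with
$L'_i\in\sL$, then $D\in\sL$; see~\cite[Proposition~2.3(1)]{Sto}
and~\cite[Corollary~A.5.2]{Pcosh}.

 The next theorem is~\cite[Theorem~6.6]{Pedg}; an earlier version
is~\cite[Theorem~1.4]{EP}.

\begin{thm}
 Let $(\bF,\sL)\subset(\bE,\sK)$ be a strict exact DG-subpair with $\sK$
weakly idempotent-complete.
 Suppose that $\sL$ is resolving and every object of $\sK$ has finite
resolution dimension, or, dually, that $\sL$ is coresolving and every
object of $\sK$ has finite coresolution dimension. \par
\textup{(a)} The functor $\sD^\abs(\bF)\rarrow\sD^\abs(\bE)$ is
an equivalence. \par
\textup{(b)} If $\bE$ has exact coproducts and $\bF$ is closed under
them, then $\sD^\co(\bF)\rarrow\sD^\co(\bE)$ is an equivalence. \par
\textup{(c)} If $\bE$ has exact products and $\bF$ is closed under them,
then $\sD^\ctr(\bF)\rarrow\sD^\ctr(\bE)$ is an equivalence.
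\end{thm}

\begin{proof}
 By duality we may suppose $\sL$ resolving.
 Apply $\Phi$ to any resolution~\eqref{resolution}.
 The fact just recalled and strictness show that $R_n\in\bF$ for
large~$n$.
 Truncating there gives a finite $\bF$-resolution of~$X$.
 Its totalization is isomorphic to $X$ in $\sD^\abs(\bE)$ by
Lemma~\ref{finite-complex-lemma}.
 Together with Theorem~\ref{main-theorem}, this proves~(a).

 For part~(b), consider the triangulated functor
$$
 \rho\colon\sH^0(\bE)\rarrow\sD^\abs(\bE)\simeq\sD^\abs(\bF)
 \rarrow\sD^\co(\bF).
$$
 Up to isomorphism, it takes an object to the totalization of any of its
finite $\bF$-resolutions.
 Its restriction to $\sH^0(\bF)$ and its composition with
$\sD^\co(\bF)\rarrow\sD^\co(\bE)$ are isomorphic to the respective
quotient functors.
 So $\rho$ induces the required inverse, provided that it annihilates
$\Ac^\co(\bE)$.
 As it annihilates $\Ac^0(\bE)$, we only need its kernel to be closed
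under coproducts.

 Let $\rho(X_\alpha)=0$, and choose a resolution~\eqref{resolution} of
each~$X_\alpha$.
 Their coproduct is an $\bF$-resolution of $\coprod_\alpha X_\alpha$, so
$R=\coprod_\alpha R_{\alpha,n}$ lies in $\bF$ for some~$n$.
 Let $S\in\bF$ be the coproduct of countably many copies of~$R$.
 Then $R_{\alpha,n}\oplus S\simeq S$, so $\Phi R_{\alpha,n}$ is
the kernel of an admissible epimorphism $\Phi S\rarrow\Phi S$.
 It therefore lies in $\sL$, and $R_{\alpha,n}\in\bF$ for all~$\alpha$.
 Thus the $X_\alpha$ have finite $\bF$-resolutions $P_{\alpha,\bu}$ of
a common length~$n$.
 Each $\Tot(P_{\alpha,\bu})$ lies in $\Ac^\co(\bF)$, hence so does their
coproduct, which represents $\rho(\coprod_\alpha X_\alpha)$.

 Replacing coproducts by products throughout proves~(c).
\end{proof}

\section{Finite Homological Dimension Theorem} \label{homol-dim-secn}

\subsection{Trivial Yoneda extensions}
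 We use three standard properties of the Yoneda groups $\Ext^i$ in exact
categories.
 Short exact sequences induce long exact sequences.
 A class in $\Ext^i(X,Y)$, $i\ge1$, is annihilated by an admissible
epimorphism onto $X$, namely the last morphism of any extension
representing it.
 An adjoint pair of exact functors remains adjoint on every $\Ext^i$
(apply the functors to extensions and compose with the unit or counit).
 The following consequence is also standard.

\begin{lem} \label{Yoneda-lemma}
 Suppose that an exact complex $0\to Y\to C_n\to\dotsb\to C_0\to X\to0$
represents zero in $\Ext^{n+1}(X,Y)$.
 Then there are an exact complex $0\to P_n\to\dotsb\to P_0\to X\to0$ and
a morphism of complexes $P_\bu\rarrow C_\bu$ compatible with
the morphisms to~$X$.
\end{lem}

\begin{proof}
 For $n=0$, take $P_0=X$ and a section of $C_0\rarrow X$.
 For $n>0$, put $Z=\ker(C_0\to X)$, and let $e\in\Ext^n(Z,Y)$ be
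the class of the remaining part of the complex.
 By the long exact sequence, $e$~extends to a class in $\Ext^n(C_0,Y)$.
 Choose an admissible epimorphism $P_0\rarrow C_0$ annihilating that
class, and put $R=\ker(P_0\to X)$.
 The induced morphism $R\rarrow Z$ annihilates~$e$.
 Apply the induction hypothesis to the pullback of our $n$-extension
along $R\rarrow Z$, and splice with $0\to R\to P_0\to X\to0$.
\end{proof}

\subsection{Finite homological dimension theorem}
 An exact category has \emph{homological dimension~$\le n$} if its groups
$\Ext^i$ vanish for $i>n$.
 In the next proposition, the equivalence of (1) and~(4)
is~\cite[Proposition~8.8]{Pedg}.
 Condition~(3) appears in its proof and goes back
to~\cite[Theorem~1.6]{EP}.
 The shortcut is provided by condition~(2).

\begin{prop} \label{homol-dim-prop}
 Let $(\bE,\sK)$ be an exact DG-pair with $\sK$ of homological
dimension~$\le n$, where $n\ge1$.
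 For $X\in\bE$, the following are equivalent:
\begin{enumerate}
\item $X\in\Ac^\abs(\bE)$;
\item $\Ext^{n+1}_{\sZ^0(\bE)}(X,Y)=0$ for all $Y\in\bE$;
\item $X$ is a direct summand in $\sH^0(\bE)$ of the totalization of
an exact complex with $n+2$ terms;
\item $X$ is a direct summand in $\sH^0(\bE)$ of an object of
$\Ac^0(\bE)^{*n}$.
\end{enumerate}
\end{prop}

\begin{proof}
 (1)~$\Rightarrow$~(2).
 The class $\sP$ of objects satisfying~(2) is closed under shifts,
extensions, and retracts in $\sZ^0(\bE)$.
 By~\eqref{cone-sequence}, it is closed under cones.
 It contains every $\Xi A$, since Lemma~\ref{adjunction-lemma} gives
$$
 \Ext^{n+1}_{\sZ^0(\bE)}(\Psi\Phi A,Y)\simeq
 \Ext^{n+1}_\sK(\Phi A,\Phi Y)=0.
$$
 We conclude in the spirit of~\cite[Proposition~8.12]{PS}.
 A null-homotopic endomorphism $dh=\pi\circ d(\iota'h)$ of $A$ factors
through $\Xi A$ in $\sZ^0(\bE)$.
 So if $A$ is a retract of $B$ in $\sH^0(\bE)$, then it is a retract of
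$B\oplus\Xi A$ in $\sZ^0(\bE)$.
 Hence $\sP$ is a thick subcategory of $\sH^0(\bE)$.
 By Lemma~\ref{exactness-lemma}(b), the totalization of a short exact
sequence $0\to U\to V\to W\to0$ is an extension of $\Tot(0\to W\to W)$
by $\Tot(U\to U\to0)$.
 These are shifts of $\Xi W$ and $\Xi U$, so $\sP$ contains
$\Ac^0(\bE)$.

 (2)~$\Rightarrow$~(3).
 Splicing the sequences~\eqref{Xi-sequence} for $X$, $X[-1]$, \dots,
$X[-n]$ gives an exact complex
$$
 0\rarrow X[-n-1]\rarrow C_n\rarrow\dotsb\rarrow C_0\rarrow X\rarrow0
$$
with all $C_i$ contractible.
 Its class vanishes, so Lemma~\ref{Yoneda-lemma} supplies
a complex~$P_\bu$.
 The morphism $\Tot(P_\bu)\rarrow X$ passes through the contractible
object $\Tot(C_\bu)$.
 Hence $X$ is a direct summand in $\sH^0(\bE)$ of its cone
$\Tot(P_n\to\dotsb\to P_0\to X)$.

 Finally, (3)~$\Rightarrow$~(4) is Lemma~\ref{finite-complex-lemma}, and
(4)~$\Rightarrow$~(1) is clear.
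\end{proof}

 We arrive at~\cite[Theorem~8.9]{Pedg}.

\begin{thm}
 Let $(\bE,\sK)$ be an exact DG-pair with $\sK$ of finite homological
dimension. \par
\textup{(a)} If $\bE$ has exact coproducts, then
$\Ac^\co(\bE)=\Ac^\abs(\bE)$, and so $\sD^\co(\bE)=\sD^\abs(\bE)$. \par
\textup{(b)} If $\bE$ has exact products, then
$\Ac^\ctr(\bE)=\Ac^\abs(\bE)$, and so $\sD^\ctr(\bE)=\sD^\abs(\bE)$.
\end{thm}

\begin{proof}
 Exact (co)products preserve exact complexes with $n+2$ terms and commute
with their totalization.
 So they preserve condition~(3) of Proposition~\ref{homol-dim-prop}, and
the thick subcategory $\Ac^\abs(\bE)$ is closed under them.
\end{proof}

\end{document}
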